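\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Poisson comparison and sparse randomized embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a $k\times n$ random matrix $\Pi$ whose entries are independent,
centered variables bounded by one, multiplied by a negatively associated
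$0/1$ mask of density $p\ge(\log k)/k$. Let $U_V$ be an isometry onto a fixed
$r$-dimensional subspace $V\subset\R^n$. Tikhomirov proved that, with high
probability,
\[
    \norm{\Pi U_V}\le C\sqrt{kp},
\]
provided that $n\le r^{10}$ and $k\ge r\log^2(en/r)$. We give a short,
self-contained proof which works for all $n$ and all $k\ge r$. A counting
argument replaces $\Pi$ by a matrix of independent signed Poisson variables.
For that matrix, an Euler circuit argument shows that coordinate subspaces
maximize every trace moment. This leaves a square matrix with i.i.d.\ entries,
which is handled by a classical count of walks.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Literature Overview}

Fix an $r$-dimensional subspace $V$ of $\R^n$ and an isometry
$U_V:\R^r\to\R^n$ with range $V$. A random $k\times n$ matrix $\Pi$ is an
\emph{oblivious subspace embedding} if, whatever the choice of $V$, all singular
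values of $\Pi U_V$ are likely to be close to one. Such matrices are used to
shrink problems in numerical linear algebra \cite{Woodruff14}, and they are
cheap to apply when they are sparse. Nelson and Nguyen \cite{NN13} conjectured
that, at constant distortion, $k=O(r)$ rows and $O(\log r)$ nonzero entries per
column are enough.

The trace method of \cite{NN13} gave both parameters up to polylogarithmic
factors. Cohen \cite{Cohen16} reached logarithmic sparsity with
$k=O(r\log r)$. Chenakkod, Derezi\'nski, Dong and Rudelson \cite{CDDR24}
reached $k=O(r)$ with polylogarithmic sparsity, using the universality
principle of \cite{BrvH24}; see \cite{CDD25,CDD26} for later improvements.
Tropp \cite{Tropp26} obtained the conjectured bound on the smallest singular
value.

Two works are closest to this one. Tikhomirov \cite{Tikhomirov26} bounded the
largest singular value at logarithmic sparsity for every negatively associated
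support, under the restrictions $n\le r^{10}$ and $k\ge r\log^2(en/r)$. His
proof combines an entropy bound for level sets with the Kahn--Szemer\'edi
method and a multiscale analysis of heavy rows. Heidary \cite{Heidary26} then
proved the Nelson--Nguyen conjecture, with the conjectured dependence on the
distortion, for the fully independent SparseStack matrix. He passes to
independent entries by a coupling, represents their moments by an operator on
a graded tensor product, and estimates the bands of that operator. His
coupling is specific to SparseStack, and his theorem does not cover general
negatively associated supports.

The purpose of this paper is to prove Tikhomirov's theorem in its full
generality by an elementary argument, which needs neither the multiscale
analysis nor the operator model.

\subsection{Main Results}

We identify an array of zeros and ones with its support. The only property of
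the mask that we use is the following one, which also appears in \cite{NN13}.

\begin{definition}[Spread mask]
\label{def:spread}
A random subset $\eta$ of a finite set $\Omega$ is \emph{$p$-spread} if
\[
    \Prob\{T\subset\eta\}\le p^{|T|}\qquad\text{for every }T\subset\Omega.
\]
For $\Omega=[k]\times[n]$ we call $\eta=(\eta_{ui})$ a \emph{$p$-spread mask}.
\end{definition}

\begin{theorem}[Main result]
\label{thm:main}
The following holds with a universal constant $C$. Let
\[
    k\ge3,\qquad 1\le r\le\min\{k,n\},\qquad
    \frac{\log k}{k}\le p\le1,\qquad q:=\lceil\log k\rceil.
\]
Let $\Pi=(\eta_{ui}\xi_{ui})$ be a $k\times n$ matrix, where $\eta$ is a
$p$-spread mask and the $\xi_{ui}$ are independent of each other and of
$\eta$, with $\E\xi_{ui}=0$ and $|\xi_{ui}|\le1$. Then every fixed
$r$-dimensional subspace $V\subset\R^n$ satisfies
\begin{equation}
\label{eq:main-moment}
    \E\norm{\Pi U_V}^{2q}\le(Ckp)^q.
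\end{equation}
In particular, for every $B\ge1$,
\begin{equation}
\label{eq:main-tail}
    \Prob\Bigl\{\norm{\Pi U_V}>\sqrt{Ce^B}\,\sqrt{kp}\Bigr\}\le k^{-B}.
\end{equation}
\end{theorem}

A mask is \emph{negatively associated} if $\E fg\le\E f\,\E g$ whenever $f,g$
are nonnegative non-decreasing functions of disjoint sets of its entries.

\begin{corollary}[Negatively associated masks]
\label{cor:NA}
Let $n\ge k\ge r\ge3$ and $(\log k)/k\le p\le1$. Let $\eta$ be a negatively
associated $k\times n$ mask with $\E\eta_{ui}=p$ for all $u,i$. Let the
$\xi_{ui}$ be i.i.d., centered, bounded by one in absolute value and
independent of $\eta$, and put $\Pi=(\eta_{ui}\xi_{ui})$. Then, for every
$B\ge1$ and every fixed $r$-dimensional subspace $V\subset\R^n$,
\[
    \Prob\bigl\{\norm{\Pi U_V}>C(B)\sqrt{kp}\bigr\}\le k^{-B},
\]
where $C(B)$ depends only on $B$.
\end{corollary}

\begin{remark}[Relation to earlier results]
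Corollary~\ref{cor:NA} is the main theorem of \cite{Tikhomirov26}
(Theorem~1.4 there) with the hypotheses $n\le r^{10}$ and
$k\ge r\log^2(en/r)$ deleted. It also removes the factor $(\log\log r)^2$ from
Corollary~1.6 of that paper, which concerns the i.i.d., fixed-column-degree and
SparseStack models. For SparseStack, the conclusion of \cite{Heidary26} is
sharper than ours: it controls both spectral edges with distortion
$1\pm\varepsilon$. We treat only the upper edge, up to a constant factor.
\end{remark}

\subsection{Technical Overview}

Let $Z$ and $Y$ be $k\times n$ and $k\times k$ matrices with i.i.d.\ entries,
each entry being a sum of a Poisson$(8p)$ number of random signs. The proof is
the chain of inequalities
\begin{equation}
\label{eq:chain}
    \E\norm{\Pi U_V}^{2q}
    \;\le\;2\cdot4^q\,\E\norm{ZU_V}^{2q}
    \;\le\;2\cdot4^q\,\E\tr(YY^\T)^q
    \;\le\;(Ckp)^q.
\end{equation}

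\subsubsection{Removing the dependence}
After averaging over signs, the norm of $\Pi U_V$ becomes an unconditional
seminorm of the mask. Section~\ref{sec:masks} shows that the tail of any such
seminorm at a spread mask is controlled by its tail at an independent mask.
This is a version, for tails, of the theorem of Park and Pham on selector
processes \cite{PP24}. The proof is their minimal fragment argument, and it
follows the simplification by Bednorz, Martynek and Meller \cite{BMM22}. We
arrange it so that a fragment is described by one integer parameter, and we
give it in full.

\subsubsection{Removing the subspace}
This step is the main observation of the paper. As in \cite{NN13}, a trace
moment expands into sums over labelings of multigraphs, where each edge
carries an entry of the projection onto $V$. In the usual expansion the labels
must be distinct, and such sums are hard to estimate. An expansion in
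cumulants removes this constraint, but for Bernoulli masks its coefficients
have both signs. For signed Poisson entries they are all nonnegative.
Moreover, all degrees in the multigraphs are even, and this forces each
unconstrained sum to be largest for a coordinate subspace. The moments can
therefore be compared term by term (Section~\ref{sec:subspace}). The bound on a
single graph is an Eulerian case of the known bounds on graph sums
\cite{BS10,MS12}, with the rank in place of the dimension. For other uses of
cumulants in norm estimates, see \cite{BrvH24,Hariri26}.

\subsubsection{The square matrix}
The norm of a matrix with i.i.d.\ entries is well understood
\cite{Seginer00}. In Section~\ref{sec:square} we derive the bound we need by
the method of Bandeira and van Handel \cite{BvH16}, which compares the walks in
the trace expansion with those of a small dense matrix.

\section{Notation and Preliminaries}

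\subsection{Global notation}

Logarithms are natural, $[m]=\{1,\dots,m\}$, and $\norm{\cdot}$ is the
spectral norm. The letters $C,C_1,C_2,\dots$ denote universal constants, and
$\tr(A)^q$ means the trace of $A^q$. The parameters $k,n,r,p,q$ are as in
Theorem~\ref{thm:main}, and $\lambda:=8p$. Since $k\ge3$, we have
$\log k\le q\le2\log k$.

\begin{definition}[Signed Poisson matrices]
\label{def:poisson}
A \emph{signed Poisson variable} is a sum
$\zeta=\varepsilon_1+\dots+\varepsilon_N$, where $N$ is Poisson with mean
$\lambda$ and the $\varepsilon_j$ are independent uniform signs, independent
of $N$. We write $Z$ for a $k\times n$ matrix, and $Y$ for a $k\times k$
matrix, whose entries are independent copies of $\zeta$.
\end{definition}

\subsection{Moments of signed Poisson variables}

Let $\mathcal P$ be the set of partitions of $[2q]$ into blocks of even size.
For $\rho\in\mathcal P$, let $|\rho|$ be the number of blocks.

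\begin{lemma}[Mixed moments]
\label{lem:mixed}
Let $(\zeta_\omega)_{\omega\in\Omega}$ be finitely many independent copies of
$\zeta$. For all $\omega_1,\dots,\omega_{2q}\in\Omega$,
\[
    \E\prod_{t=1}^{2q}\zeta_{\omega_t}
    =\sum_{\rho\in\mathcal P}\lambda^{|\rho|}\,
    \one\{t\mapsto\omega_t\text{ is constant on each block of }\rho\}.
\]
\end{lemma}

\begin{proof}
Since $\E e^{x\zeta}=\exp(\lambda(\cosh x-1))$, we have
\[
    \E\exp\Bigl(\sum_{t=1}^{2q}x_t\zeta_{\omega_t}\Bigr)=e^{K(x)},
    \qquad
    K(x):=\lambda\sum_{\omega\in\Omega}
    \Bigl(\cosh\Bigl(\sum_{t:\,\omega_t=\omega}x_t\Bigr)-1\Bigr).
\]
Differentiate once in each variable at $x=0$. By the chain rule, the result is
the sum, over all partitions of $[2q]$, of the product over the blocks $J$ of
$\bigl(\prod_{t\in J}\partial_t\bigr)K(0)$. This derivative equals $\lambda$
if $|J|$ is even and $\omega_t$ is constant on $J$, and it vanishes otherwise.
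\end{proof}

\begin{lemma}[Moments of one entry]
\label{lem:entry}
Put $b:=(\E(N+1)^{2q})^{1/(2q)}$. Then $\lambda\le b^2$,
$qb^2\le C_1kp$, and
\[
    \E\zeta^m\le\lambda b^{m-2}\qquad\text{for all even }m\text{ with }2\le m\le2q.
\]
\end{lemma}

\begin{proof}
The first bound follows from $b\ge1+\lambda$. For the last one, use
$|\zeta|\le N$, $\E[\zeta^2\mid N]=N$ and the Poisson identity
$\E Ng(N)=\lambda\E g(N+1)$:
\[
    \E\zeta^m\le\E N^{m-2}\zeta^2=\E N^{m-1}
    =\lambda\E(N+1)^{m-2}\le\lambda b^{m-2}.
\]
To estimate $b$, put $\alpha:=\log(1+1/\lambda)$, so that $\E e^{\alpha N}=e$.
The inequality $x^{2q}\le(2q/e)^{2q}e^x$ for $x\ge0$, applied to $x=\alpha N$,
gives $b\le1+2q/\alpha$. If $\lambda\le k^{-1/2}$, then $\alpha\ge q/4$ and
$b\le9$, so $qb^2\le162\log k\le162kp$. If $k^{-1/2}<\lambda\le8$, then
$\alpha\ge1/9$ and $b\le19q$, so $qb^2\le361q^3\le C\sqrt k\le Ck\lambda$.
\end{proof}

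\section{Comparison of spread and independent masks}
\label{sec:masks}

Let $\Omega$ be a finite set. A seminorm $F$ on $\R^\Omega$ is
\emph{unconditional} if it is invariant under sign changes of the
coordinates. For $A\subset\Omega$ we write $F(A):=F(\one_A)$.

\begin{proposition}[Tail comparison]
\label{prop:masks}
Let $F$ be an unconditional seminorm on $\R^\Omega$, and let $\eta$ be a
$p$-spread subset of $\Omega$. Let $\delta$ contain each element of $\Omega$
independently with probability $p'<1$, where $p'/(1-p')\ge8p$. Then
\[
    \Prob\{F(\eta)>2t\}\le2\,\Prob\{F(\delta)>t\}
    \qquad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
Let $\mathcal B:=\{S\subset\Omega:F(S)>2t\}$.

\smallskip
\noindent\emph{Ordering the sets in $\mathcal B$.}
For each $S\in\mathcal B$, fix a linear functional which is dominated by $F$
and agrees with $F$ at $\one_S$. Let $w(\omega)$, $\omega\in\Omega$, be the
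absolute values of its coefficients. Since $F$ is unconditional,
\[
    \sum_{\omega\in S}w(\omega)\ge F(S),
    \qquad
    \sum_{\omega\in A}w(\omega)\le F(A)\quad\text{for all }A\subset\Omega.
\]
Fix an ordering of $S$ in which the weights are $w_1\ge\dots\ge w_{|S|}$, and
put $w_{|S|+1}:=0$. Let $S_\ell$ consist of the first $\ell$ elements of $S$,
with $S_\ell:=S$ for $\ell>|S|$.

For an integer $m\ge0$, say that a set $A$ \emph{$m$-captures} $S$ if
\[
    |S_\ell\setminus A|\le\ell/2-m\qquad\text{for all }\ell\ge2m.
\]
In this case $S_{2m}\subset A$, and hence $|S_\ell\cap A|\ge\ell/2$ for every
$\ell\le|S|$. Summation by parts then gives
\begin{equation}
\label{eq:capture}
    F(A)\ge\sum_{\ell=1}^{|S|}(w_\ell-w_{\ell+1})\,|S_\ell\cap A|
    \ge\frac12\sum_{\ell=1}^{|S|}w_\ell>t.
\end{equation}

\smallskip
\noindent\emph{Fragments.}
For $S\in\mathcal B$ and $W\subset\Omega$, let $m=m(S,W)$ be the least
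nonnegative integer such that $|S_\ell\setminus W|\le\ell/2$ for all
$\ell\ge2m$. It exists because $m=|S|$ has this property. Define
\[
    T(S,W):=S_{2m}\setminus W.
\]
This set has exactly $m$ elements. Indeed, taking $\ell=2m$ shows that it has
at most $m$. If $m\ge1$, then by minimality some $\ell\in\{2m-2,2m-1\}$
satisfies $|S_\ell\setminus W|>\ell/2\ge m-1$, so it has at least $m$. It
follows that $W\cup T(S,W)$ $m$-captures $S$.

Let $\mathcal T(W)$ be the family of inclusion-minimal sets among the
$T(S,W)$, $S\in\mathcal B$. Its members are disjoint from $W$, and every
$S\in\mathcal B$ contains one of them. Since $\eta$ is $p$-spread,
\begin{equation}
\label{eq:cover}
    \Prob\{\eta\in\mathcal B\}\le\sum_{T\in\mathcal T(W)}p^{|T|}
    \qquad\text{for every }W\subset\Omega.
\end{equation}

\smallskip
\noindent\emph{Counting minimal fragments.}
We claim that, for all $A\subset\Omega$ and $m\ge0$,
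\begin{equation}
\label{eq:count}
    \bigl|\{T\subset A:\ |T|=m,\ T\in\mathcal T(A\setminus T)\}\bigr|
    \le4^m\,\one\{F(A)>t\}.
\end{equation}
Suppose that the family on the left is nonempty. Then $A$ $m$-captures some
$S\in\mathcal B$, so $F(A)>t$ by \eqref{eq:capture}. Fix one such $S$. Let $T$
be any member of the family, and put $W:=A\setminus T$. For $\ell\ge2m$,
\[
    |S_\ell\setminus W|\le|S_\ell\setminus A|+m\le\ell/2.
\]
Thus $m(S,W)\le m$, and
\[
    T(S,W)\subset S_{2m}\setminus W\subset A\setminus W=T.
\]
As $T$ is minimal, these inclusions are equalities. So every member of the
family is a subset of the same set $S_{2m}$, which has at most $4^m$ subsets.
This proves \eqref{eq:count}.

\smallskip
\noindent\emph{Averaging.}
For disjoint $W$ and $T$, the assumption on $p'$ gives
$p^{|T|}\,\Prob\{\delta=W\}\le8^{-|T|}\,\Prob\{\delta=W\cup T\}$. Average
\eqref{eq:cover} over the law of $\delta$, group the terms by $A=W\cup T$ and
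$m=|T|$, and apply \eqref{eq:count}:
\[
    \Prob\{\eta\in\mathcal B\}
    \le\sum_{A\subset\Omega}\Prob\{\delta=A\}\sum_{m\ge0}8^{-m}\,4^m\,\one\{F(A)>t\}
    =2\,\Prob\{F(\delta)>t\}.\qedhere
\]
\end{proof}

\section{Reduction to a square matrix}
\label{sec:subspace}

The goal of this section is the following comparison.

\begin{proposition}[Trace comparison]
\label{prop:subspace}
If $P$ is an orthogonal projection in $\R^n$ of rank $r\le k$, then
\[
    \E\tr(ZPZ^\T)^q\le\E\tr(YY^\T)^q.
\]
\end{proposition}

It rests on a deterministic estimate. Multigraphs may have loops, and a loop
adds two to the degree of its vertex. For a multigraph $G$ and a symmetric
$n\times n$ matrix $P$, put
\[
    \Gamma(G,P):=\sum_{i}\ \prod_{\text{edges }vv'\text{ of }G}P_{i(v)\,i(v')},
\]
where $i$ runs over all maps from the vertex set of $G$ to $[n]$. If $G$ has
$c(G)$ connected components, then the $k\times k$ identity matrix gives
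$\Gamma(G,I_k)=k^{c(G)}$.

\begin{lemma}[Eulerian graph sums]
\label{lem:euler}
If all degrees in $G$ are positive and even, and $P$ is an orthogonal
projection of rank $r$, then $|\Gamma(G,P)|\le r^{c(G)}$.
\end{lemma}

\begin{proof}
The sum factors over components, so we may assume that $G$ is connected. Let
$v_1,\dots,v_m,v_1$ be an Euler circuit. It uses each edge once and visits
every vertex, so
\[
    \Gamma(G,P)=\sum_{i_1,\dots,i_m\in[n]}
    P_{i_1i_2}P_{i_2i_3}\cdots P_{i_mi_1}
    \prod_{s<t:\ v_s=v_t}\one\{i_s=i_t\}.
\]
For each pair $s<t$ with $v_s=v_t$, take an independent uniform vector
$\sigma^{st}\in\{-1,1\}^n$, and write
$\one\{i_s=i_t\}=\E\,\sigma^{st}_{i_s}\sigma^{st}_{i_t}$. Let $D_j$ be the
product of the matrices $\operatorname{diag}(\sigma^{st})$ over those pairs
which contain $j$ (the identity if there are none). Then
\[
    \Gamma(G,P)=\E\tr(D_1PD_2P\cdots D_mP).
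\]
The matrix inside the trace has norm at most one and rank at most $r$, so its
trace is at most $r$ in absolute value.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subspace}]
With the convention $u_{2q+1}=u_1$, we have
\[
    \tr(ZPZ^\T)^q
    =\sum_{u\in[k]^{2q}}\ \sum_{i\in[n]^{2q}}\
    \prod_{t=1}^{2q}Z_{u_ti_t}\
    \prod_{s=1}^qP_{i_{2s-1}i_{2s}}\one\{u_{2s}=u_{2s+1}\}.
\]
Take expectations using Lemma~\ref{lem:mixed}. For a given
$\rho\in\mathcal P$, both $u$ and $i$ must be constant on the blocks of
$\rho$, and the two sums separate:
\begin{equation}
\label{eq:expansion}
    \E\tr(ZPZ^\T)^q
    =\sum_{\rho\in\mathcal P}\lambda^{|\rho|}\,a_\rho\,\Gamma(G_\rho,P).
\end{equation}
Here $a_\rho\ge0$ is the number of $u\in[k]^{2q}$ which are constant on the
blocks and satisfy $u_{2s}=u_{2s+1}$ for all $s$. The vertices of $G_\rho$ are
the blocks of $\rho$, and for each $s\in[q]$ there is an edge from the block
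of $2s-1$ to the block of $2s$. Neither $a_\rho$ nor $G_\rho$ depends on $n$
or $P$.

The degree of a block equals its size, which is even. By
Lemma~\ref{lem:euler},
\[
    \Gamma(G_\rho,P)\le r^{c(G_\rho)}\le k^{c(G_\rho)}=\Gamma(G_\rho,I_k).
\]
All coefficients in \eqref{eq:expansion} are nonnegative, so replacing $P$ by
$I_k$ can only increase its right-hand side. By \eqref{eq:expansion} with
$n=k$, the resulting sum is $\E\tr(YY^\T)^q$.
\end{proof}

\section{Moments of the square matrix}
\label{sec:square}

\begin{proposition}[Square matrix estimate]
\label{prop:square}
We have $\E\tr(YY^\T)^q\le(C_2kp)^q$.
\end{proposition}

\begin{proof}
Take $b$ from Lemma~\ref{lem:entry}, and put
\[
    \theta:=\lambda/b^2\le1,\qquad d:=q+\lceil k\theta\rceil.
\]
For $h\ge1$, let $\mathcal W_h$ be the set of closed walks of length $2q$ in
the complete bipartite graph $K_{h,h}$ which start on the left side and use
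every edge an even number of times. Let $v(\gamma)$ be the number of distinct
vertices of a walk $\gamma$.

Expand $\tr(YY^\T)^q$ as a sum over closed walks. Since $\zeta$ is symmetric,
only walks $\gamma\in\mathcal W_k$ contribute to the expectation. Suppose that
$\gamma$ has $j$ distinct edges, with multiplicities $m_1,\dots,m_j$. These
add up to $2q$, and $j\ge v(\gamma)-1$ by connectedness. By
Lemma~\ref{lem:entry}, the contribution of $\gamma$ is
\[
    \prod_{s=1}^j\E\zeta^{m_s}\le b^{2q}\theta^j\le b^{2q}\theta^{v(\gamma)-1}.
\]
Say that two walks have the same shape if they differ by an injective
relabeling of the vertices on each side. A shape with $v$ vertices has at most
$k^v$ representatives in $\mathcal W_k$. It has at most $q$ vertices on each
side, so it has at least $(d-q)^v\ge(k\theta)^v$ representatives in
$\mathcal W_d$. Summing over shapes gives
\begin{equation}
\label{eq:compress}
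    \E\tr(YY^\T)^q\le b^{2q}\theta^{-1}|\mathcal W_d|.
\end{equation}

Let $R$ be a $d\times d$ matrix of independent uniform signs, so that
$|\mathcal W_d|=\E\tr(RR^\T)^q$. Let $\mathcal N$ be a $1/4$-net of $S^{d-1}$
with at most $9^d$ points. Then
$\norm R\le2\max_{x,y\in\mathcal N}|\langle Rx,y\rangle|$; see
\cite[Chapter~4]{Vershynin18}. For unit vectors $x,y$, Khintchine's inequality
gives $\E\langle Rx,y\rangle^{2d}\le(2d-1)!!\le(2d)^d$. Hence
\[
    \E\norm R^{2d}\le4^d\cdot81^d\cdot(2d)^d=(648d)^d.
\]
As $q\le d$, it follows that
$|\mathcal W_d|\le d\,\E\norm R^{2q}\le d(648d)^q$.

Finally, Lemma~\ref{lem:entry} gives $b^2d\le2qb^2+k\lambda\le Ckp$, and so
$d/\theta=b^2d/\lambda\le Ck\le Ce^q$. Substituting in \eqref{eq:compress},
\[
    \E\tr(YY^\T)^q\le\frac d\theta\,(648\,b^2d)^q\le(C_2kp)^q.\qedhere
\]
\end{proof}

\section{Completion of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
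Let $\Omega=[k]\times[n]$, and let $\circ$ denote the entrywise product. For
$a\in\R^\Omega$, put
\[
    F(a):=\bigl(\E\norm{(a\circ\varepsilon)U_V}^{2q}\bigr)^{1/(2q)},
\]
where $\varepsilon$ is a $k\times n$ matrix of independent uniform signs. This
is an unconditional seminorm.

We first replace the $\xi_{ui}$ by signs. Given $\eta$ and $\xi=(\xi_{ui})$,
draw independent signs $\varepsilon_{ui}$ with conditional means $\xi_{ui}$,
which is possible because $|\xi_{ui}|\le1$. Unconditionally, these signs are
independent, uniform and independent of $\eta$. Since
$\Pi=\E[\eta\circ\varepsilon\mid\eta,\xi]$, Jensen's inequality gives
\begin{equation}
\label{eq:jensen1}
    \E\norm{\Pi U_V}^{2q}\le\E F(\eta)^{2q}.
\end{equation}

Next, write $Z_{ui}=\sum_{j=1}^{N_{ui}}\varepsilon^{(j)}_{ui}$ as in
Definition~\ref{def:poisson}, and put $\delta_{ui}:=\one\{N_{ui}\ge1\}$. These
indicators are independent, and their mean $p'=1-e^{-\lambda}$ satisfies
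$p'/(1-p')=e^\lambda-1\ge8p$. Integrating the tail bound of
Proposition~\ref{prop:masks} against $2q\,t^{2q-1}\,dt$, we get
\begin{equation}
\label{eq:transfer}
    \E F(\eta)^{2q}\le2\cdot4^q\,\E F(\delta)^{2q}.
\end{equation}
The conditional expectation of $Z$, given $(N_{ui})$ and the first signs
$\varepsilon^{(1)}$, is $\delta\circ\varepsilon^{(1)}$. By Jensen's inequality
again, with $P:=U_VU_V^\T$,
\begin{equation}
\label{eq:jensen2}
    \E F(\delta)^{2q}\le\E\norm{ZU_V}^{2q}\le\E\tr(ZPZ^\T)^q.
\end{equation}
Propositions~\ref{prop:subspace} and~\ref{prop:square} bound the last
expression by $(C_2kp)^q$. Together with
\eqref{eq:jensen1}--\eqref{eq:jensen2}, this proves \eqref{eq:chain}, and thus
\eqref{eq:main-moment} with $C=8C_2$. By Markov's inequality, the probability
in \eqref{eq:main-tail} is at most $e^{-Bq}\le k^{-B}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NA}]
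For $\omega\in T\subset[k]\times[n]$, apply negative association to
$\eta_\omega$ and to the product of the other entries indexed by $T$. This
gives $\Prob\{T\subset\eta\}\le p\,\Prob\{T\setminus\{\omega\}\subset\eta\}$.
By induction on $|T|$, the mask is $p$-spread, and Theorem~\ref{thm:main}
gives the claim with $C(B)=\sqrt{Ce^B}$.
\end{proof}

\end{document}
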